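\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{trm}{Theorem}[section]
\newtheorem*{trm*}{Theorem}
\newtheorem*{trmA}{Theorem A}
\newtheorem*{trmB}{Theorem B}
\newtheorem*{trmC}{Theorem C}
\newtheorem{dfz}[trm]{Definition}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lmm}[trm]{Lemma}
\newtheorem{cor}[trm]{Corollary}
\newcommand{\rmk}{\medskip\noindent\textbf{Remark. }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\oB}{\overline{B}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Norm}{\mathrm{Norm}}
\numberwithin{equation}{section}
\begin{document}
\title{Cyclotomic Units and Class Groups in $\Z_p$-extensions: every layer, and the optimal comparison}
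\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_n$ and $B_n$ be the $p$-parts of the class group and of the units modulo cyclotomic units in the $n$-th layer of the cyclotomic $\Z_p$-extension of a real abelian field. For $p$ odd, split and prime to the degree, and under Greenberg's conjecture, Nuccio compared them for large $n$ up to an error measured by $L_p(1,\chi)$. We give exact sequences valid for every $p$, every degree and every $n$, without the conjecture. In Nuccio's setting we determine $B_n$ and show that the least possible error is the smaller of the $\chi$-parts of the class number and of the logarithmic class number of the base field. This decides when the two modules are isomorphic.
\end{abstract}

\section{Introduction}
The class number of a real abelian field $F$ is, up to an explicit factor, the index in $\mathcal{O}_F^\times$ of a subgroup built from roots of unity (\cite{Sin80}, Theorem 4.1). We use Sinnott's subgroup, written as follows.
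\begin{dfz} For a root of unity $\zeta\neq1$ put $c_F(\zeta)=\Norm^{F(\zeta)}_F(1-\zeta)$. The group $Cyc_F$ of cyclotomic units consists of the units in the subgroup of $F^\times$ generated by $-1$ and all the $c_F(\zeta)$.
\end{dfz}
One would like to know how much of the Galois structure of the class group $Cl_F$ is visible in $\mathcal{O}_F^\times/Cyc_F$. We study this along the cyclotomic $\Z_p$-extension $F_\infty=\bigcup F_n$, for an arbitrary prime $p$. Put
$$
A_n=Cl_{F_n}\otimes\Z_p,\qquad B_n=(\mathcal{O}_{F_n}^\times/Cyc_{F_n})\otimes\Z_p,
$$
and let $X$ and $B_\infty$ be their projective limits under the norms. Fix a generator $\gamma$ of $\Gamma=\Gal(F_\infty/F)$, and put $\Gamma_n=\Gamma^{p^n}$ and $\nu_n=1+\gamma+\dots+\gamma^{p^n-1}$. We always assume that
\begin{equation}\label{H}
\text{the primes above $p$ are totally ramified in $F_\infty/F$.}
\end{equation}
This holds if $p^2$ does not divide the conductor. It holds for every $F$ after passing to a suitable layer, so no tower is excluded.

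Greenberg's conjecture \cite{Gre76} asserts that $X$ is finite. Suppose that $p\nmid 2[F:\Q]$, let $\chi\ne1$ be a character of $\Delta=\Gal(F/\Q)$, and put $R=\Z_p[\mathrm{Im}(\chi)]$ and $M(\chi)=M\otimes_{\Z_p[\Delta]}R$. If $\chi(p)\neq1$, the conjecture implies $A_n(\chi)\cong B_n(\chi)$ for $n\gg0$ (see \cite{KS95}, \cite{Kuz96}, \cite{Oza97a}, \cite{BN01}). If $\chi(p)=1$, which we call \emph{the split setting}, Ozaki \cite{Oza97b} compared $B_n$ with the class group of the ring of $p$-integers. The reference result for $A_n$ itself, still used in \cite{MPS25}, is this one.

\begin{trm*}[Nuccio \cite{Nuc10}] In the split setting, if $X$ is finite and $n\gg0$, there is a map $A_n(\chi)\to B_n(\chi)$ whose kernel and cokernel are isomorphic to $R/L_p(1,\chi)$, with trivial action of $\Gamma$.
\end{trm*}

Our first result has no hypothesis on $p$, on the degree, on the splitting of $p$, on $n$ or on $X$. It also supplies a map in the opposite direction. Put $\oB_n=\mathrm{Coker}(B_\infty\to B_n)$ and $Y=\Ker(X\to A_0)$.

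\begin{trmA}[see Theorem \ref{general}] There are finite modules $\mathrm K$ and $\mathrm C$ with trivial $\Gamma$-action and, for every $n\geq0$, exact sequences of Galois modules
\begin{gather}
0\to\mathrm K\to X^{\Gamma_n}\xrightarrow{\alpha}\oB_n\to\mathrm C\to X_{\Gamma_n}\to A_n\to0,\label{A1}\\
0\to\oB_0\to\oB_n\xrightarrow{\beta}Y\xrightarrow{\nu_n}Y\to A_n\to A_0\to0.\label{A2}
\end{gather}
If $|A_{n+1}|=|A_n|$, they reduce to exact sequences
\begin{gather}
0\to\mathrm K\to A_n\xrightarrow{\alpha}\oB_n\to\mathrm C\to0,\label{A3}\\
0\to\oB_0\to\oB_n\xrightarrow{\beta}A_n\to A_0\to0.\label{A4}
\end{gather}
For $n\geq1$, the sequence (\ref{A4}) is exact only if $|A_{n+1}|=|A_n|$.
\end{trmA}

Under Nuccio's hypotheses $\oB_n=B_n$, and the $\chi$-part of (\ref{A3}) is his theorem. Corollary \ref{bar} compares $\oB_n$ with $B_n$ when $p$ is odd and $X$ is finite, whatever the degree.

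Next we find the smallest error that a comparison can have. Let $\Pi\subseteq X$ be the limit of the subgroups generated by the primes above $p$. The finite group $(X/\Pi)_\Gamma$ is Jaulent's logarithmic class group of $F$, which can be computed in $F$ (see \cite{Jau94}, \cite{Jau19}). Put
$$
h=|A_0(\chi)|,\qquad \tilde h=|(X/\Pi)_\Gamma(\chi)|.
$$
In the split setting both numbers divide $|R/L_p(1,\chi)|$.

\begin{trmB}[see Theorem \ref{optimal}] In the split setting, let $|A_{n+1}(\chi)|=|A_n(\chi)|$. There is an exact sequence of Galois modules
$$
0\to\mathrm K'\to B_n(\chi)\to A_n(\chi)\to\mathrm C'\to0,\qquad|\mathrm K'|=|\mathrm C'|=\min(h,\tilde h),
$$
where $\mathrm K'$ is cyclic over $R$ and $\Gamma$ acts trivially on $\mathrm K'$ and $\mathrm C'$. No equivariant map between the two modules, in either direction, has a smaller kernel. In particular $A_n(\chi)\cong B_n(\chi)$ if and only if $h=1$ or $\tilde h=1$.
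\end{trmB}

Part of this dichotomy can be proved without knowing that $X$ is finite. Write $A_0'$ for $A_0$ modulo the classes of the primes above $p$, and $M^\vee$ for the Pontryagin dual with the action $(g\phi)(x)=\phi(gx)$.

\begin{trmC}[see Theorem \ref{uncond} and Corollary \ref{example}] In the split setting, if $h=1$ then $B_n(\chi)\cong A_n(\chi)^\vee$ for every $n\geq0$. If $A_0'(\chi)\neq0$, then $A_n(\chi)\not\cong B_n(\chi)$ for all large $n$. For $F=\Q(\sqrt{1129})$, $p=3$ and every $n\geq1$, the group $A_n(\chi)$ is cyclic and $B_n(\chi)$ is not.
\end{trmC}

The method is descent through class field theory, and its starting point is not new. The link between universal norms and invariants of Iwasawa modules is due to Kuz'min \cite{Kuz72}. For odd $p$ and arbitrary $F$, the maps $B_\infty\to B_n$ were studied without Greenberg's conjecture by Nguyen Quang Do and Lescop \cite{NL06} and by Belliard \cite{Bel09}, and (\ref{A1}) is close to their descent sequences. We have not been able to check whether special cases of Theorem A are contained in \cite{Kuz96}, \cite{Oza97a} or \cite{NL06}. Our contribution is a single module that governs all layers and both maps, and the use of it to prove Theorems B and C.

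\section{Some Class Field Theory}\label{SecCFT}
The facts collected here are standard; we include proofs so as to cover $p=2$. Modules are written additively, and all maps commute with $\Gal(F_\infty/\Q)$. Put $T=\gamma-1$, $\Lambda=\Z_p[[T]]$ and $\omega_n=T\nu_n$, and let $M[a]$ be the kernel of $a$ on $M$. For a family $M_n$ we write $M_\infty$ for the limit under norms, $\pr_n:M_\infty\to M_n$ for the projection and $\jmath:M_m\to M_n$ for the extension map. We omit $\jmath$ when it is an inclusion. Thus
\begin{equation}\label{jpr}
\jmath\circ\pr_m=(\nu_n/\nu_m)\,\pr_n\qquad(m\leq n).
\end{equation}

Let $E_n=\mathcal O_{F_n}^\times\otimes\Z_p$ and $Cyc_n=Cyc_{F_n}\otimes\Z_p$. Let $\Sigma$ be the set of primes above $p$, which by (\ref{H}) does not depend on $n$. Let $W_n$ be the product over $\mathfrak p\in\Sigma$ of the pro-$p$ completions of $F_{n,\mathfrak p}^\times$, and let $U_n$ be the kernel of the valuation map $W_n\to\Z_p^\Sigma$. Let $\X_n$ be the Galois group of the maximal totally real abelian pro-$p$ extension of $F_n$ unramified outside $p$, and put $\X=\X_\infty$. All reciprocity maps are denoted by $r$; the module $\Pi$ is the image of $W_\infty$ in $X$.

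Leopoldt's conjecture holds for $F_n$ by \cite{Bru67}. Hence $\X_n$ has $\Z_p$-rank one, and
\begin{equation}\label{cft}
0\to E_n\to U_n\xrightarrow{r}\X_n\to A_n\to0
\end{equation}
is exact, as is its limit over $n$. Put $J_n=W_n\oplus\bigoplus_{\mathfrak l\nmid p}\Z_p\mathfrak l$, so that $J_n/U_n$ is the ideal group tensored with $\Z_p$. Combining (\ref{cft}) with the definition of $A_n$ gives the exact sequence
\begin{equation}\label{idele}
0\to F_n^\times\otimes\Z_p\to J_n\xrightarrow{r}\X_n\to0.
\end{equation}
The inclusion $J_m\subseteq J_n$ induces the transfer $\jmath:\X_m\to\X_n$.

\begin{lmm}\label{descent} There are exact sequences
$$
0\to\X/\omega_n\X\to\X_n\to\Gamma_n\to0,\qquad 0\to W_\infty/\omega_nW_\infty\to W_n\to\Gamma_n^\Sigma\to0.
$$
For $M=\X$, $W$ or $U$, the map $\pr_n$ induces $M_\infty/\nu_nM_\infty\cong M_n/\jmath M_0$.
\end{lmm}
\begin{proof} The extension of $F_\infty$ with group $\X$ has group $\X\rtimes\Gamma$ over $F$. The group $\X_n$ is the abelianization $\X/\omega_n\X\times\Gamma_n$ of $\X\rtimes\Gamma_n$, and the transfer from $\X_0$ is $(x,g)\mapsto(\nu_nx,g^{p^n})$. This proves both claims for $\X$. The same argument over each $F_{\mathfrak p}$, with local class field theory, proves them for $W$.

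By (\ref{H}), norms induce the identity on $\Z_p^\Sigma$, while $\nu_n$ and $W_0\subseteq W_n$ induce multiplication by $p^n$. So $U_\infty/\nu_nU_\infty$ and $U_n/U_0$ are the kernels of the valuation maps from $W_\infty/\nu_nW_\infty$ and $W_n/W_0$ to $(\Z/p^n)^\Sigma$. This proves the claim for $U$.
\end{proof}

In particular $\T:=\pr_0(\X)\cong\X_\Gamma$ is the finite torsion subgroup of $\X_0$. Hence $X_\Gamma$, and with it $X^\Gamma$, is finite.

\begin{lmm}\label{inj} The maps $\jmath:\X_m\to\X_n$ are injective, and $\X[\omega_n]=0$ for every $n$. In particular $\X$ has no non-zero finite submodule.
\end{lmm}
\begin{proof} An element of $J_m$ that dies in $\X_n$ lies in $F_n^\times\otimes\Z_p$, by (\ref{idele}). It is fixed by $\Gamma_m$, so it lies in $F_m^\times\otimes\Z_p$ and already dies in $\X_m$.

Since $\X/\omega_n\X$ is finite, so is $\X[\omega_n]$. For $x\in\X[\omega_n]$ and $k\gg m\geq n$, formula (\ref{jpr}) gives $\jmath\,\pr_m(x)=p^{k-m}\pr_k(x)=0$. Thus $\pr_m(x)=0$ for all $m\geq n$, and $x=0$.
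\end{proof}

Finally, (\ref{H}) gives Iwasawa's isomorphism (\cite{Was97}, Lemma 13.15)
\begin{equation}\label{iw}
A_n\cong X/\nu_nY.
\end{equation}
We call $n$ \emph{stable} if $|A_{n+1}|=|A_n|$. By Nakayama's lemma this means $\nu_nY=0$, that is $X\cong A_n$, as Fukuda \cite{Fuk94} observed. So $X$ is finite exactly when some $n$ is stable, and then all larger $n$ are stable.

\section{Cyclotomic Units}\label{SecCyc}
Theorem A needs only one property of cyclotomic units. For odd $p$ compare \cite{Bel02}, Lemme 2.5.

\begin{lmm}\label{cyc} For every $n\geq0$ we have $Cyc_n=Cyc_0+\pr_n(Cyc_\infty)$.
\end{lmm}
\begin{proof} The number $c_L(\zeta)$ is the product of the $1-\zeta'$ over the conjugates $\zeta'$ of $\zeta$ over $L$. So inclusions and norms preserve cyclotomic units, which gives $\supseteq$.

Let $D_n'$ be generated by $-1$ and the $c_{F_n}(\zeta)$ with $\zeta$ of order prime to $p$, and let $D_n''$ be generated by the remaining $c_{F_n}(\zeta)$. Elements of $D'_n$ are units at $p$, and elements of $D_n''$ are units outside $p$. Hence $Cyc_{F_n}$ is generated by the units in $D_n'$ and the units in $D_n''$. If $\zeta$ has order prime to $p$, then $F(\zeta)\cap F_n=F$ by (\ref{H}), so $D'_n=D_0'$.

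Let $p$ divide the order of $\zeta$, and let $k\geq n$. The identity $1-\zeta=\prod_{\theta^{p^a}=\zeta}(1-\theta)$ writes $c_{F_n}(\zeta)$ as a product of numbers $c_{F_n}(\theta)$ with $\theta$ of order divisible by $p^{a+1}$. For large $a$ we have $F_k\subseteq F_n(\theta)$, and $c_{F_n}(\theta)$ is the norm of $c_{F_k}(\theta)$. So a unit in $D_n''$ is the norm of an element of $D''_k$. That element is a unit, because no prime above $p$ splits in $F_k/F_n$. By compactness, the units in $D_n''$ lie in $\pr_n(Cyc_\infty)$.
\end{proof}

The next statement will let us replace $\oB_n$ by $B_n$. Its hypothesis on $p$-subextensions holds for cyclic fields, for fields of degree prime to $p$, and for maximal real subfields of cyclotomic fields.

\begin{prop}\label{free} Let $p$ be odd, with $p^2$ not dividing the conductor of $F$. Suppose that the maximal $p$-subextension of $F/\Q$ is a compositum of cyclic fields with pairwise coprime conductors. Then $Cyc_\infty$ is $\Lambda$-free, and $B_\infty$ has no non-zero finite submodule.
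\end{prop}
\begin{proof} Put $d=[F:\Q]$. Write $F=K^0K^1\cdots K^t$, where $K^0$ has degree prime to $p$ and the other $K^i$ are the given cyclic fields. Let $\mathcal L$ be the set of fields $L=L^0\cdots L^t$ with $L^i\subseteq K^i$. Looking at conductors of characters, we see that $F\cap\Q(\theta)\in\mathcal L$ for every root of unity $\theta$.

Fix $n$. For $L\in\mathcal L$ let $m$ be the prime-to-$p$ part of its conductor, and put $\eta_L=c_{L_n}(\zeta)$ with $\zeta$ of order $mp^{n+1}$. By the norm relations among the numbers $1-\theta$, the Galois module generated by $\eta_L$ contains $c_{L_n}(\theta)$ whenever $mp^{n+1}$ divides the order of $\theta$. This has two consequences. First, the $\eta_L$ generate $D''_n$ as a Galois module. Indeed $D_n''$ is generated by the $c_{F_n}(\theta)$ with $\theta$ of order divisible by $p^{n+1}$, and for these $c_{F_n}(\theta)=c_{L_n}(\theta)$ with $L=F\cap\Q(\theta)$. Second, for $L'\subset L$ in $\mathcal L$, the norm of $\eta_L$ to $L'_n$ lies in the module generated by $\eta_{L'}$.

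Filter $D_n''\otimes\Z_p$ by adjoining the $\eta_L$ in order of increasing degree. The quotient belonging to $L$ is cyclic over $\Lambda\otimes\bigotimes_iO(L^i)$, where $O(L^i)$ is $\Z_p[\Gal(L^i/\Q)]$ modulo the norm elements of the non-trivial subgroups. Each $\Gal(L^i/\Q)$ is a cyclic $p$-group or has order prime to $p$. So $O(L^i)$ is $\Z_p$-free, of rank the number of faithful characters of this group. Summing over $L$, we find that $D_n''\otimes\Z_p$ has $d$ generators $g_1,\dots,g_d$ over $\Lambda$.

All valuations above $p$ agree on $D_n''$. After a $\Z_p$-linear change of generators, only $g_1$ has non-zero valuation, and then $Tg_1,g_2,\dots,g_d$ generate the units in $D_n''\otimes\Z_p$. So $Cyc_n/Cyc_0$ has $d$ generators.

The norms between the modules $Cyc_n/Cyc_0$ are onto by Lemma \ref{cyc}. Their limit is $Cyc_\infty$, since each norm from one layer to the previous one acts on $Cyc_0$ as $p$. By compactness there is a surjection $\Lambda^d\to Cyc_\infty$. The induced surjection $(\Lambda/\nu_n)^d\to Cyc_n/Cyc_0$ is injective, because its source is $\Z_p$-free and both sides have rank $d(p^n-1)$. As $\bigcap\nu_n\Lambda=0$, we get $Cyc_\infty\cong\Lambda^d$. Finally, $E_\infty$ has no $p$-torsion and $\mathrm{Ext}^1_\Lambda(\mathbb F_p,\Lambda)=0$, so $\mathrm{Hom}_\Lambda(\mathbb F_p,B_\infty)=0$.
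\end{proof}

\rmk The freeness of $Cyc_\infty$ has been studied by Kuz'min \cite{Kuz96} and Belliard \cite{Bel02}. The latter gives a criterion for it and examples where it fails.

\section{Semi-local Units and Global Units}\label{SecSemi}
We now build one module that describes the units of all layers. Write $\bar\xi$ for the image in $X$ of $\xi\in\X$, and let $\Y\subseteq\X$ be the preimage of $Y$. By (\ref{cft}), $\xi\in\Y$ if and only if $\pr_0(\xi)\in r(U_0)$. Put $U_0^\circ=\{u\in U_0:r(u)\in\T\}$ and $\B_0=U_0^\circ/Cyc_0$. This last group is finite because $\T$ and $B_0$ are.

\begin{dfz} We set
$$
\mathbf E=\frac{\{(\xi,u)\in\X\times U_0:\ \pr_0(\xi)=r(u)\}}{\{(r(w),\pr_0(w)):\ w\in U_\infty\}},\qquad \mathbf B=\mathbf E/\{[0,c]:c\in Cyc_0\},
$$
where $[\xi,u]$ is the class of $(\xi,u)$. We define $\alpha:X\to\mathbf E$ and $\beta:\mathbf E\to X$ by $\alpha(\bar\xi)=[T\xi,0]$ and $\beta[\xi,u]=\bar\xi$. The induced maps between $X$ and $\mathbf B$ are denoted by the same letters.
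\end{dfz}
The map $\alpha$ is well defined because $\pr_0(Tw)=0$. It is immediate that
\begin{equation}\label{ab}
\alpha\beta=T,\qquad\beta\alpha=T,\qquad \mathrm{Im}(\beta)=Y.
\end{equation}

\begin{lmm}\label{alpha} The map $\alpha:X\to\mathbf E$ has kernel $\Pi$, and $[\xi,u]\mapsto u$ identifies its cokernel with $U_0^\circ/\pr_0(U_\infty)$.
\end{lmm}
\begin{proof} By Lemma \ref{descent}, the kernel of $\pr_0$ on $U_\infty$ is $TW_\infty$. So $[T\xi,0]=0$ means $T\xi\in Tr(W_\infty)$, which by Lemma \ref{inj} means $\xi\in r(W_\infty)$. The map $[\xi,u]\mapsto u$ is onto by the definition of $U_0^\circ$. A class in its kernel has a representative $(\xi,0)$, and then $\xi\in\Ker(\pr_0)=T\X$.
\end{proof}

\begin{prop}\label{key} For every $n\geq0$ there is an exact sequence
$$
E_\infty\xrightarrow{\pr_n}E_n\xrightarrow{\delta}\mathbf E\xrightarrow{\nu_n\beta}X\to A_n\to0.
$$
The maps $\delta$ are compatible with the inclusions $E_m\subseteq E_n$, and $\delta(\varepsilon)=[0,\varepsilon]$ for $\varepsilon\in E_0$.
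\end{prop}
\begin{proof} Let $\varepsilon\in E_n$. By Lemma \ref{descent} for $U$ we can write
\begin{equation}\label{dec}
\varepsilon=u-\pr_n(v),\qquad u\in U_0,\quad v\in U_\infty.
\end{equation}
Since $r(\varepsilon)=0$, we have $\pr_n(r(v))=\jmath\, r(u)$. By Lemma \ref{descent} for $\X$ there is $\xi\in\X$ with $r(v)=\nu_n\xi$, and it is unique by Lemma \ref{inj}. By (\ref{jpr}) we get $\jmath\,\pr_0(\xi)=\jmath\, r(u)$, so $\pr_0(\xi)=r(u)$, again by Lemma \ref{inj}. Put $\delta(\varepsilon)=[\xi,u]$.

The other decompositions (\ref{dec}) replace $(v,u,\xi)$ by
$$
(v+\nu_nw,\ u+\pr_0(w),\ \xi+r(w)),\qquad w\in U_\infty.
$$
So $\delta$ is a well-defined Galois homomorphism. Passing from level $m$ to level $n$ multiplies $v$ by $\nu_n/\nu_m$ and changes neither $u$ nor $\xi$. For $n=0$ we can take $v=0$.

We have $\delta(\varepsilon)=0$ exactly when some decomposition has $u=0$ and $\xi=0$. By (\ref{cft}), this says $\varepsilon\in\pr_n(E_\infty)$.

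Next, $\nu_n\beta[\xi,u]=0$ exactly when $\nu_n\xi=r(v)$ for some $v\in U_\infty$. This holds on the image of $\delta$. Conversely, given such a $v$, the element $\varepsilon=u-\pr_n(v)$ satisfies $r(\varepsilon)=\jmath(r(u)-\pr_0(\xi))=0$. So $\varepsilon\in E_n$ and $\delta(\varepsilon)=[\xi,u]$. The rest follows from (\ref{iw}) and (\ref{ab}).
\end{proof}

The proof shows that $v\in U_\infty$ occurs in a decomposition (\ref{dec}) if and only if $r(v)\in\nu_n\Y$. Since $E_n\cap U_0=E_0$, Lemmas \ref{descent} and \ref{cyc} give
\begin{equation}\label{kernel}
\mathrm{Coker}(B_0\to B_n)\cong\Ker\Big(U_\infty/(Cyc_\infty+\nu_nU_\infty)\xrightarrow{r}\Y/\nu_n\Y\Big).
\end{equation}

When $p$ splits, $\mathbf B$ is a fibre product. Part (c) below is the decomposition in \cite{Nuc10}, Section 4.

\begin{prop}\label{split} Suppose that $p$ is odd and splits completely in $F$; or place ourselves in the split setting and replace every module by its $\chi$-part. Then:
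\begin{itemize}
\item[(a)] $\pr_0:\X\to\T$ induces a surjection $\rho:X\to\T$ with kernel $TX$, and $X^\Gamma=\Pi$;
\item[(b)] $\mathbf B=\{(x,b)\in X\times\B_0:\rho(x)=r(b)\}$, with $\alpha(x)=(Tx,0)$ and $\beta(x,b)=x$;
\item[(c)] $U_n/Cyc_n\cong U_0/Cyc_0\ \oplus\ U_\infty/(Cyc_\infty+\nu_nU_\infty)$, through the inclusion and $\pr_n$.
\end{itemize}
\end{prop}
\begin{proof} The map $U_0\to\Gamma^\Sigma$ of Lemma \ref{descent} is onto by (\ref{H}). In both cases its source and target are free $\Z_p$-modules of the same rank, so it is injective. It kills $\pr_0(U_\infty)$, which is therefore zero.

It follows that $\rho$ exists and has kernel $TX$, and that $\mathbf E=\{(x,u)\in X\times U_0^\circ:\rho(x)=r(u)\}$. This gives (b). It also shows that $\alpha:X\to\mathbf E$ has kernel $X^\Gamma$, so $X^\Gamma=\Pi$ by Lemma \ref{alpha}.

By Lemma \ref{descent}, $U_0$ and $\pr_n(U_\infty)$ span $U_n$ and meet in $\pr_n(\nu_nU_\infty)=\pr_0(U_\infty)=0$. Thus $U_n\cong U_0\oplus U_\infty/\nu_nU_\infty$, and Lemma \ref{cyc} gives (c).
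\end{proof}

In the split setting we use two further results. Let $\gamma$ correspond to $1+p$ under the cyclotomic character, and let $f\in R[[T]]$ satisfy $f((1+p)^s-1)=L_p(1-s,\chi)$ for $s\in\Z_p$. Gillard (\cite{Gil79}, Theorems 1 and 2) proves that
\begin{equation}\label{gil}
(U_\infty/Cyc_\infty)(\chi)\cong R[[T]]/(f),\qquad\B_0(\chi)\cong R/L_p(1,\chi).
\end{equation}
The Main Conjecture, proved in \cite{MW84}, says that $f$ generates the characteristic ideal of $\X(\chi)$. Since $\X^\Gamma=0$, it follows that
\begin{equation}\label{q}
|\T(\chi)|=|\B_0(\chi)|=q,\qquad\text{where }q:=|R/L_p(1,\chi)|.
\end{equation}

\section{Main results}\label{SecMain}
We begin with arbitrary $F$ and $p$ satisfying (\ref{H}). Let $\mathrm K$ and $\mathrm C$ be the kernel and cokernel of $\alpha:X\to\mathbf B$. By (\ref{ab}) and Lemma \ref{alpha},
\begin{equation}\label{KC}
\Pi\subseteq\mathrm K\subseteq X^\Gamma,\qquad\mathrm C\cong U_0^\circ/(Cyc_0+\pr_0(U_\infty)).
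\end{equation}
So both are finite, with trivial action of $\Gamma$.

\begin{trm}\label{general} For every $n\geq0$ there is an exact sequence
$$
0\to\oB_n\xrightarrow{\delta}\mathbf B\xrightarrow{\nu_n\beta}X\to A_n\to0,
$$
and (\ref{A1}) and (\ref{A2}) are exact. If $n$ is stable, then $\oB_n\cong\mathbf B$, and (\ref{A3}) and (\ref{A4}) are exact. If $n\geq1$ and (\ref{A4}) is exact, then $n$ is stable.
\end{trm}
\begin{proof} By Lemma \ref{cyc}, $\oB_n=E_n/(Cyc_0+\pr_n(E_\infty))$. So the first sequence follows from Proposition \ref{key}. The sequence (\ref{A1}) is the kernel--cokernel sequence of the composition $(\nu_n\beta)\circ\alpha=\omega_n$.

The surjection $\beta:\mathbf B\to Y$ has kernel $\oB_0$, and $\oB_n$ is the preimage of $Y[\nu_n]$. With (\ref{iw}) this gives (\ref{A2}). If $n$ is stable, then $\nu_n\beta=0$. Hence $\oB_n=\mathbf B$ and $A_n=X$, which gives (\ref{A3}) and (\ref{A4}).

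For arbitrary $n$, the middle map of (\ref{A4}) is $\pr_n\circ\beta$, and exactness at $A_n$ means $Y=Y[\nu_n]+\nu_nY$. For $n\geq1$, Nakayama's lemma turns this into $\nu_nY=0$.
\end{proof}

\begin{cor}\label{bar} Let $p$ be odd and $X$ finite. Then $B_\infty$ is finite, and $B_n\cong\mathbf B\oplus B_\infty$ for $n\gg0$. Under the hypotheses of Proposition \ref{free}, $B_\infty=0$ and $\oB_n=B_n$ for all $n$.
\end{cor}
\begin{proof} For odd $p$, the torsion $\Lambda$-modules $X$ and $B_\infty$ have the same invariants $\lambda$ and $\mu$ (see \cite{Bel09}). So $B_\infty$ is finite, and the last claim follows.

Choose a stable $m$ such that $\Gamma_m$ fixes $B_\infty$. Take $n$ so large that $p^{n-m}B_\infty=0$ and $\pr_n$ is injective on $B_\infty$. By (\ref{jpr}), the map $\jmath:B_m\to B_n$ factors through $\oB_m\cong\mathbf B$. It therefore splits the sequence $0\to B_\infty\to B_n\to\mathbf B\to0$.
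\end{proof}

The terms $\oB_0$ and $A_0$ of (\ref{A4}) disappear if one enlarges the unit group. Let $E_n^{\rm rel}$ be the tensor product with $\Z_p$ of the group of those $x\in F_n^\times/F^\times$ whose ideal is extended from $F$. Let $B_n^{\rm rel}$ be its quotient by the image of $Cyc_n$.

\begin{prop}\label{rel} For every $n\geq0$ there is an exact sequence
$$
0\to B_\infty/\nu_nB_\infty\to B_n^{\rm rel}\to X[\nu_n]\to0.
$$
Hence, if $X$ is finite and Proposition \ref{free} applies, $B_n^{\rm rel}\cong A_n$ for $n\gg0$, however $p$ splits in $F$.
\end{prop}
\begin{proof} Divide (\ref{idele}) by the same sequence at level $0$. By Lemma \ref{inj}, $(F_n^\times/F^\times)\otimes\Z_p$ is the kernel of $J_n/J_0\to\X_n/\jmath\X_0$. Its intersection with $U_n/U_0$ is $E_n^{\rm rel}$. By Lemmas \ref{descent} and \ref{cyc},
$$
B_n^{\rm rel}\cong V/(Cyc_\infty+\nu_nU_\infty),\qquad V=\{v\in U_\infty:r(v)\in\nu_n\X\}.
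$$
Send $v\in V$ to $\bar\xi$, where $r(v)=\nu_n\xi$. This maps $V$ onto $X[\nu_n]$, with kernel $E_\infty+\nu_nU_\infty$. Finally, $E_\infty\cap\nu_nU_\infty=\nu_nE_\infty$ by Lemma \ref{inj}.
\end{proof}

For the rest of the paper we are in the split setting. \emph{Every module now stands for its $\chi$-part}, and $\Lambda=R[[T]]$. Taking $\chi$-parts is exact, so Theorem \ref{general} and its proof apply, with stability referring to $A_n(\chi)$. Since $\chi\ne1$, we have $U_0^\circ=U_0$ and $\X_n=\X/\omega_n\X$. In particular
\begin{equation}\label{level0}
0\to B_0\to\B_0\xrightarrow{r}\T\to A_0\to0
\end{equation}
is exact. By (\ref{gil}) and (\ref{q}), $B_0$ is a cyclic $R$-module of order $h$.

\begin{trm}\label{optimal} Let $n$ be stable.
\begin{itemize}
\item[(a)] We have $B_n\cong\{(x,b)\in A_n\times\B_0:\rho(x)=r(b)\}$. The kernel and cokernel of $\alpha:A_n\to B_n$ are isomorphic to $R/L_p(1,\chi)$. Those of $\beta:B_n\to A_n$ are $B_0$ and $A_0$.
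\item[(b)] There is a $\Lambda$-linear map $B_n\to A_n$ whose kernel and cokernel have order $\min(h,\tilde h)$ and trivial $\Gamma$-action, the kernel being cyclic over $R$.
\item[(c)] Every $\Lambda$-linear map $B_n\to A_n$ or $A_n\to B_n$ has kernel and cokernel of order at least $\min(h,\tilde h)$.
\end{itemize}
\end{trm}
\begin{proof} (a) Here $X=A_n$ is finite. In the exact sequence
$$
0\to B_\infty\to\Lambda/(f)\to\X\to X\to0
$$
the middle terms have the same characteristic ideal. So $B_\infty$ is a finite submodule of $\Lambda/(f)$, hence zero, and $B_n=\oB_n\cong\mathbf B$. The module $X^\Gamma=\Pi$ is a quotient of $\Z_p^\Sigma(\chi)\cong R$, and its order is $|X_\Gamma|=q$. Now (a) follows from Proposition \ref{split}, (\ref{KC}) and (\ref{A4}).

We record that $|A_n|=|B_n|$, so that the kernel and cokernel of any map between them have the same order. Also, the cokernel of $\rho:\Pi\to\T$ is $(X/\Pi)_\Gamma$. As $|\Pi|=|\T|$, its kernel $\Pi\cap TX$ is cyclic of order $\tilde h$.

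\smallskip
(b) For an $R$-linear map $\sigma:\B_0\to\Pi$, put $\beta_\sigma(x,b)=x-\sigma(b)$. The kernel of $\beta_\sigma$ is isomorphic to that of $r-\rho\sigma:\B_0\to\T$. Its image is $\rho^{-1}(\mathrm{Im}(r-\rho\sigma))$, so the two cokernels are isomorphic too.

If $h\leq\tilde h$, take $\sigma=0$. If $\tilde h<h$, take for $\sigma$ an isomorphism, and let $b$ generate $\B_0$. Then $\rho\sigma(b)$ has strictly larger order than $r(b)$, so $(r-\rho\sigma)(b)$ has the same order as $\rho\sigma(b)$. Hence $|\Ker(r-\rho\sigma)|=|\Ker(\rho\sigma)|=\tilde h$.

\smallskip
(c) First let $\phi:B_n\to X$. The submodule $(\Pi\cap TX)\times B_0$ of $B_n$ has order $h\tilde h$ and is fixed by $\Gamma$. So $\phi$ maps it into the cyclic $R$-module $X^\Gamma$. The images of its two factors are then nested, and their sum has order at most $\max(h,\tilde h)$. Therefore $|\Ker(\phi)|\geq\min(h,\tilde h)$.

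Now let $\phi:X\to B_n$. Since $X^\Gamma$ is cyclic, $X^\vee$ is cyclic over $\Lambda$ by Nakayama's lemma. So every endomorphism of $X$ is multiplication by an element of $\Lambda$. Hence
$$
\phi(x)=(gx,\ c\rho(x))
$$
for some $g\in\Lambda$ and some $R$-linear $c:\T\to\B_0$. Put $a=g(0)$. The equation defining $B_n$ says that $rc$ is multiplication by $a$ on $\T$. The kernel of $\phi$ contains $(TX)[g]$, and $TX\cong X/\Pi$. Therefore
$$
|\Ker(\phi)|\geq|X/(\Pi+gX)|\geq|\T/H|,\qquad H:=\rho(\Pi)+a\T.
$$
If $a\T\subseteq\rho(\Pi)$, the right-hand side is $\tilde h$, and we are done.

Suppose that $a\T\not\subseteq\rho(\Pi)$. Write $\T=\T_1\oplus\T_2$, with $\T_1$ a cyclic $R$-module of maximal order. The module $a\T=rc(\T)$ is cyclic and non-zero, so $a\T_2=0$ and $a\T\subseteq\T_1$. The submodules of $\T_1$ are nested, so $\rho(\Pi)\cap\T_1\subseteq a\T$. Thus $H\cap\T_1=a\T$, and $|H|\leq|a\T|\,|\T_2|$.

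The submodule $c(\T)$ of $\B_0$ is not contained in $\Ker(r)=B_0$, so it contains $B_0$. Being a cyclic quotient of $\T$, it has order at most $|\T_1|$. Hence $|a\T|=|c(\T)|/h\leq|\T_1|/h$. We conclude that $|\T/H|\geq h$.
\end{proof}

\rmk By (\ref{level0}), the error $q$ in Nuccio's theorem equals $h\,[U_0:E_0]$. Take $p=3$ and $F=\Q(\sqrt{67})$, where $X$ is finite by \cite{MPS25}. Here $h=1$, and the fundamental unit $48842+5967\sqrt{67}$ gives $q=9$. So for large $n$ the map $\alpha$ has a kernel of order $9$, while $\beta$ is an isomorphism.

\medskip
We now drop the finiteness of $X$. Part (a) below is an analogue, for split $p$, of the formula of Cornacchia and Greither \cite{CG98} for prime power conductors. The cyclicity of similar duals is used in \cite{KS95} and \cite{MPS25}. Note that $B_0\to B_n$ is injective by Proposition \ref{split}(c).

\begin{trm}\label{uncond} Let $n\geq0$ and $\Omega=\Lambda/(\nu_n)$.
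\begin{itemize}
\item[(a)] Let $I$ be the Fitting ideal of the $\Omega$-module $\Ker(A_n\to A_0)$. Then $B_n/B_0\cong(\Omega/I)^\vee$. If $h=1$, then $B_n\cong A_n^\vee$; in particular $A_n\cong B_n$ as $\Delta$-modules.
\item[(b)] If $L_p(1,\chi)$ divides $p^n$, then $|B_n^\Gamma|\geq|A_0'|\,|A_n^\Gamma|$.
\end{itemize}
\end{trm}
\begin{proof} (a) The module $\Y$ has finite index in $\X$, and it has no non-zero finite submodule. So $\Y=\Lambda^d/P\Lambda^d$ for a square matrix $P$ with $\det P=f$. Let $w\in\Lambda^d$ lift the image of a generator of $U_\infty/Cyc_\infty$. The matrix $(P\,|\,w)$ presents $Y$ over $\Lambda$, and it presents $Y/\nu_nY=\Ker(A_n\to A_0)$ over $\Omega$. By Cramer's rule, $I$ is generated by $f$ and the entries of $P^{\rm adj}w$.

Since $\X/\nu_n\X$ is finite, $f$ is not a zero divisor in $\Omega$. So for $a\in\Omega$ we have $aw\in P\Omega^d$ if and only if $aP^{\rm adj}w\in f\Omega^d$. By (\ref{kernel}) and (\ref{gil}),
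$$
B_n/B_0\cong\{a\in\Omega/f\Omega:\ aI=0\}=\mathrm{Hom}_\Omega(\Omega/I,\ \Omega/f\Omega).
$$
The finite ring $\Omega/f\Omega=\Lambda/(f,\nu_n)$ is a complete intersection, so it is isomorphic to its own dual. This gives $B_n/B_0\cong(\Omega/I)^\vee$.

If $h=1$, then $B_0=0$, and $X_\Gamma=\T$ is cyclic by (\ref{level0}). So $A_n$ is a cyclic $\Omega$-module, that is $A_n\cong\Omega/I$. Lastly, a finite $R$-module is isomorphic to its dual.

\smallskip
(b) Put $\B_n=U_n/Cyc_n$, so that $B_n=\Ker(r:\B_n\to\X_n)$. By Proposition \ref{split}(c),
\begin{equation}\label{Bn}
\B_n\cong\B_0\oplus\Lambda/(f,\nu_n).
\end{equation}
The invariants and coinvariants of a finite module have the same order. Hence $|\B_n^\Gamma|=q\,|R/(f(0),p^n)|=q^2$, and $|A_n^\Gamma|\leq|X_\Gamma|=q$.

We claim that $r(\B_n^\Gamma)\subseteq\jmath\,r(W_0)$. This is clear for the first summand. An invariant of the second is represented by $v\in U_\infty$ with $Tv\in Cyc_\infty+\nu_nv'$ for some $v'\in U_\infty$. As $\pr_0(U_\infty)=0$, Lemma \ref{descent} gives $v'=Tw$ with $w\in W_\infty$. By Lemma \ref{inj}, $r(v)=\nu_nr(w)$. So $r(\pr_n(v))=\jmath\,r(\pr_0(w))$, as claimed.

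The subgroup $r(W_0)$ of $\X_0=\T$ has index $|A_0'|$, hence order $q/|A_0'|$. Therefore $|B_n^\Gamma|\geq q\,|A_0'|$.
\end{proof}

\begin{cor}\label{example} Let $F=\Q(\sqrt{1129})$ and $p=3$. For every $n\geq1$ the abelian group $A_n$ is cyclic and $B_n$ is not.
\end{cor}
\begin{proof} The polynomial $x^3-7x+3$ is irreducible, has prime discriminant $1129$, and has three distinct roots modulo $3$. Its splitting field is thus an unramified cubic extension of $F$ in which $3$ splits completely. So $\chi(3)=1$ and $A_0'\neq0$.

The class numbers of $F$ and of $\Q(\sqrt{-3387})$ are $9$ and $12$. The first gives $9\mid f(0)$, by (\ref{q}) and (\ref{level0}). The second gives $f(3)=L_3(0,\chi)=12$. So the coefficient of $T$ in $f$ is a unit. Since $\X$ has no non-zero finite submodule, $\X\cong\Lambda/(f)$, which is $\Z_3$ as a group. Its quotient $A_n$ is cyclic.

The second summand of (\ref{Bn}) maps under $r$ into $T\X/\omega_n\X\cong\Lambda/(f,\nu_n)$. If this map were injective, it would be onto, and Nakayama's lemma would give $r(U_\infty)=T\X$. Then $X=X^\Gamma=\Pi$, which contradicts $A_0'\neq0$. So $B_n$ meets the second summand non-trivially. It meets the first in $B_0\neq0$, and therefore it is not cyclic.
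\end{proof}

\rmk We do not prove Greenberg's conjecture. By Theorem \ref{general} it is equivalent to the exactness of (\ref{A4}) for one $n\geq1$, so (\ref{A2}) cannot be shortened to (\ref{A4}) without it. We do not know whether the criterion of Theorem B would remain valid in a tower with infinite $X$.

\end{document}
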